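\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\co}{\mathcal{O}}

\title[Few real quadratic fields have a universal form of given rank]{A short proof that few real quadratic fields\\ have a universal quadratic form of given rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{universal quadratic form, real quadratic field, escalation, continued fraction}
\subjclass[2020]{11A55, 11E12, 11R11}

\begin{document}

\begin{abstract}
We show that only $O(X^{1/2+\varepsilon})$ of the real quadratic fields $\Q(\sqrt D)$ with $D\le X$ have a positive definite quadratic lattice of a fixed rank that represents all totally positive multiples of a fixed integer. This contains the main theorem of Kala, Yatsyna, and \.Zmija, in which the exponent is $7/8$. The exponent $1/2$ is optimal from rank $8$ on. The proof is elementary and rests on the fact that an increasing chain of subspaces of $\R^r$ jumps at most $r$ times.
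\end{abstract}

\maketitle

\section{Introduction}

By Lagrange's theorem, four variables suffice for a positive definite quadratic form to represent every positive integer. Over a totally real number field $H$, forms with the analogous property still exist \cite{HKK}, but the number of variables they need depends on $H$ in an irregular way.

Let us fix the terminology. A \emph{lattice} of rank $R$ over $H$ is a finitely generated torsion-free $\co_H$-module $\Lambda$ of rank $R$ with a quadratic form $Q:\Lambda\to\co_H$ that is totally positive on nonzero vectors. It is \emph{classical} if the bilinear form $\frac12(Q(v+w)-Q(v)-Q(w))$ also has values in $\co_H$. For a positive integer $m$, it is \emph{$m\co_H$-universal} if $m\alpha\in Q(\Lambda)$ for each totally positive $\alpha\in\co_H$, and \emph{universal} if this holds with $m=1$.

For $H=\Q(\sqrt D)$, where $D>1$ is always squarefree, Kim \cite{Ki} constructed a universal diagonal form of rank $8$ when $D=n^2-1$. Kim, Kim, and Park \cite{KKP} showed that rank $7$ is possible for only finitely many $D$, and Blomer and Kala \cite{BK,Ka} showed that no fixed rank is enough for all $D$. Kala, Yatsyna, and \.Zmija \cite{KYZ} then estimated how many $D$ allow a given rank. We give a short proof of a stronger estimate.

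\begin{thm}\label{main}
Let $R,m$ be positive integers, and let $\mathcal D^*(R,m,X)$ be the number of squarefree $1<D\le X$ for which $H=\Q(\sqrt D)$ has an $m\co_H$-universal lattice of rank $R$, classical or not. For every $\varepsilon>0$,
\[
\mathcal D^*(R,m,X)\ll_{R,m,\varepsilon}X^{1/2+\varepsilon}.
\]
\end{thm}

For $R\geq 8$ the exponent $1/2$ cannot be lowered (Remark \ref{sharp}). Let $\mathcal D(R,m,X)$ be the same count with classical lattices only. Taking $\varepsilon=1/4$, we get the main theorem of \cite{KYZ}.

\begin{cor}[{\cite[Theorem 1.2]{KYZ}}]\label{kyz}
Let $R,m$ be positive integers and let $A(R,m)$ be any positive constant, for instance the explicit one of \cite{KYZ}. Then
\[
\mathcal D(R,m,X)<A(R,m)\,X^{7/8}(\log X)^{3/2}
\]
for all sufficiently large $X$.
\end{cor}

The argument in \cite{KYZ} bounds the odd-indexed continued fraction coefficients of a generator of $\co_H$ by counting short lattice vectors, following \cite{KT}. It then counts the resulting $D$ using the metric theory of continued fractions, the Erd\H os--Tur\'an inequality, and exponential sums. Our proof needs none of these tools. It also avoids a count of intervals in \cite{KYZ} that is incorrect as stated (Remark \ref{gap}).

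In Theorem \ref{main}, $R$ and $m$ are fixed. We do not recover the explicit range of $X$ in \cite[Theorem 4.2]{KYZ}, nor the consequence drawn from it, that the minimal rank exceeds a power of $D$ for almost all $D$ \cite[Theorem 1.1 and Corollary 4.3]{KYZ}. The proofs of these refinements depend on the same count of intervals. Proposition \ref{log} gives a logarithmic substitute.

\medskip

Here is the plan. As in \cite{KYZ}, we study the fractional part $\theta$ of the standard generator of $\co_H$. Write $Q=A-\theta C$, where $A,C$ are integral quadratic forms in $2R$ variables. Vectors representing $m(\lceil i\theta\rceil-i\theta)$ for $i\le n$ determine an approximation to $\theta$ with error less than $1/n$, taken from a finite list that is independent of $D$. As $n$ grows, the approximation changes only when the span of the vectors does, so it takes at most $2R$ values. In Section \ref{sec:cf} we show that a set of numbers with this property contains few of our $\theta$, provided that it is stable under deleting the first two continued fraction coefficients. Section \ref{sec:pairs} constructs such a set from pairs of forms, and Section \ref{sec:ranks} concludes.

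Several ingredients have precedents. Adding one vector at a time, with finitely many Gram matrices at each stage, is the escalation method behind the 15-theorem \cite{Bh}. Up to conjugation, the first few elements $\lceil i\theta\rceil-i\theta$ are used in \cite{KKP}, together with Cauchy--Schwarz bounds that are uniform in $D$. Regarding $\Lambda$ as a $\Z$-lattice of rank $2R$ follows \cite{KT,KYZ}. Sums of powers of denominators are a classical tool in the dimension theory of continued fractions \cite{Ja,Go}, and Step III below is in the spirit of the description of those $D$ for which $\sqrt D$ has a prescribed period \cite{Fr}.

\medskip

It would be interesting to know whether the factor $X^\varepsilon$ in Theorem \ref{main} can be replaced by a power of $\log X$ depending on $R$ and $m$.

\section{Prefixes of continued fractions}\label{sec:cf}

A \emph{word} is a finite sequence $w=(u_1,\dots,u_k)$ of positive integers. We write $[0;w]=[0;u_1,\dots,u_k]=p(w)/q(w)$ in lowest terms; the empty word gives $0/1$. The \emph{prefixes} of an irrational number $\theta=[0;u_1,u_2,\dots]$ are the words $w_k=(u_1,\dots,u_k)$, $k\ge0$. We use only basic facts about continued fractions (see \cite{Kh}). In particular, $q(w_k)\to\infty$ and
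\begin{equation}\label{approx}
|q(w_k)\theta-p(w_k)|<1/q(w_{k+1}).
\end{equation}
The recurrence $q(w_k)=u_kq(w_{k-1})+q(w_{k-2})$ gives, by induction on the length of $w'$,
\begin{equation}\label{super}
q(ww')\ge q(w)q(w')
\end{equation}
for the concatenation of any two words.

Fix $\sigma>1$ and define the \emph{weight} of a set $S$ of words as
\[
Z(S):=\sum_{w\in S}q(w)^{-\sigma}.
\]
By \eqref{super} we have $q(u_1,\dots,u_k)\ge u_1\cdots u_k$, so the set of all words of length $k$ has weight at most $\zeta(\sigma)^k<\infty$.

Let $\theta_D$ be the fractional part of $\sqrt D$ if $D\equiv2,3\pmod 4$, and of $(1+\sqrt D)/2$ if $D\equiv1\pmod4$. Then $1,\theta_D$ is an integral basis of $\Q(\sqrt D)$. Let $x^2+bx-c\in\Z[x]$ be the minimal polynomial of $\theta_D$, and $\theta_D'$ its other root. The number $b+2\theta_D=\theta_D-\theta'_D$ is the square root of the field discriminant, so it lies in $[\sqrt5,2\sqrt D]$. Hence
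\begin{equation}\label{conj}
1\le b\le2\sqrt D\qquad\text{and}\qquad\theta_D'=-b-\theta_D<-1.
\end{equation}

The goal of this section is the following counting theorem.

\begin{thm}\label{count}
Let $r$ be a positive integer and $E$ a set of irrational numbers in $(0,1)$ with the following properties.
\begin{enumerate}
\item[(S)] If $[0;u_1,u_2,u_3,\dots]\in E$, then $[0;u_3,u_4,\dots]\in E$.
\item[(F)] There are finite sets $T_1,T_2,\ldots\subset[0,1]$ such that for every $\theta\in E$ some sequence $(t_n)_{n\ge1}$ with $t_n\in T_n$ and $|\theta-t_n|<1/n$ takes at most $r$ distinct values.
\end{enumerate}
Then $\#\{D\le X\mid\theta_D\in E\}\ll_{E,\sigma}X^{\sigma/2}$ for every $\sigma>1$.
\end{thm}

Let $W$ be the set of all prefixes of elements of $E$. The proof has three steps: we cover $E$ by words of small weight, deduce that $Z(W)$ is finite, and count the $D$ belonging to each prefix.

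\subsection*{Step I}
A \emph{cover} of $U\subset\R$ is a set of words, of even and bounded lengths, that contains a prefix of every irrational number in $U\cap(0,1)$.

\begin{lem}\label{cover}
If $E$ satisfies \textup{(F)}, then it has a cover $S$ with $Z(S)\le1/2$.
\end{lem}

\begin{proof}
We first show that for every $t\in[0,1]$ and $\eta>0$, some neighborhood of $t$ has a cover of weight less than $\eta$. If $t$ is irrational, a single long prefix of $t$ of even length will do.

A rational $t\in(0,1)$ equals $[0;w]$ for two words $w$, whose lengths have opposite parity; for $t=0,1$ there is one such word. Let $N$ be a positive integer. The numbers $[0;w,x]$ with these $w$ and real $x>N$ fill a punctured neighborhood of $t$ in $[0,1]$. This neighborhood is covered by the words $(w,u)$ for $w$ of odd length and $(w,u,u')$ for $w$ of even length, where $u\ge N$ and $u'\ge1$. Their weight is at most $2\zeta(\sigma)\sum_{u\ge N}u^{-\sigma}$, which is less than $\eta$ for large $N$.

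Since each $T_n$ is finite, we can therefore choose $1=n_0<n_1<\dots<n_r$ successively so that, for $0\le i<r$, the set
\[
U_i:=\{x\in\R\mid |x-t|<1/n_{i+1}\text{ for some }t\in T_{n_i}\}
\]
has a cover $S_i$ of weight at most $1/(2r)$.

Let $\theta\in E$, with $(t_n)$ as in (F). Two of the $r+1$ numbers $t_{n_0},\dots,t_{n_r}$ coincide, say $t_{n_i}=t_{n_j}$ with $i<j$. Then $|\theta-t_{n_i}|<1/n_j\le1/n_{i+1}$, so $\theta\in U_i$. Thus $S=S_0\cup\dots\cup S_{r-1}$ is the required cover.
\end{proof}

\subsection*{Step II}
Property (S) allows us to use this cover repeatedly.

\begin{lem}\label{finite}
If $E$ satisfies \textup{(S)} and \textup{(F)}, then $Z(W)<\infty$.
\end{lem}

\begin{proof}
Take $S$ from Lemma \ref{cover} and let $L$ bound the lengths of its words. Let $W_k$ consist of the words in $W$ of length at most $k$, so that $Z(W_k)<\infty$. A word in $W_k$ of length greater than $L$ has the form $sw'$ with $s\in S$. As $s$ has even length, (S) gives $w'\in W_k$. By \eqref{super},
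\[
Z(W_k)\le Z(W_L)+Z(S)Z(W_k)\le Z(W_L)+\tfrac12Z(W_k).
\]
Hence $Z(W_k)\le2Z(W_L)$ for all $k$.
\end{proof}

\subsection*{Step III}
Together with Lemma \ref{finite}, the next lemma proves Theorem \ref{count}.

\begin{lem}\label{fields}
For any set $E$ of irrational numbers in $(0,1)$, with set of prefixes $W$, and any $X\ge1$,
\[
\#\{D\le X\mid\theta_D\in E\}\le8\,(2\sqrt X)^{\sigma}Z(W).
\]
\end{lem}

\begin{proof}
Put $Y=2\sqrt X$. To each $D\le X$ with $\theta=\theta_D\in E$ assign the longest prefix $w$ of $\theta$ with $q(w)\le Y$, and write $p=p(w)$, $q=q(w)$. By \eqref{approx}, $|q\theta-p|<1/Y$. Using $c=\theta^2+b\theta$ and \eqref{conj}, we get
\[
\Bigl|qc-pb-\frac{p^2}q\Bigr|=|q\theta-p|\Bigl(b+\theta+\frac pq\Bigr)<\frac{Y+2}{Y}\le2.
\]
So for a given $w$ the integer $qc-pb$ has at most $4$ possible values. Each of them fixes $b$ modulo $q$, because $\gcd(p,q)=1$, and so leaves at most $Y/q+1\le2Y/q$ choices of $b\in[1,Y]$. Then $c$ is determined, and so is $D$. Thus $w$ is assigned to at most $8Y/q\le8(Y/q)^\sigma$ values of $D$. Summing over $w$ proves the lemma.
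\end{proof}

\section{Pairs of quadratic forms over $\Z$}\label{sec:pairs}

Fix positive integers $r,m$. Let $E(r,m)$ be the set of irrational $\theta\in(0,1)$ for which there are quadratic forms $A,C\in\Z[x_1,\dots,x_r]$ such that
\begin{enumerate}
\item[(a)] $A-tC$ is positive semidefinite on $\R^r$ for all $t\in[-1,\theta]$;
\item[(b)] for all positive integers $p,q$ with $p/q>\theta$, some $v\in\Z^r$ has $A(v)=mp$ and $C(v)=mq$.
\end{enumerate}

\begin{thm}\label{pairs}
The set $E(r,m)$ has the properties \textup{(S)} and \textup{(F)} of Theorem $\ref{count}$.
\end{thm}

\begin{proof}
Let $\theta=[0;u_1,u_2,\dots]\in E(r,m)$, with forms $A,C$ as above.

\emph{Property} (S). Put $\tau=[0;u_3,u_4,\dots]$. Then $\theta=f(\tau)$, where
\[
f(t):=\frac{u_2+t}{1+u_1(u_2+t)}
\]
is nonnegative and strictly increasing for $t\ge-1$. The integral forms $C^*:=C-u_1A$ and $A^*:=A-u_2C^*$ satisfy
\[
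A^*-tC^*=\bigl(1+u_1(u_2+t)\bigr)\bigl(A-f(t)C\bigr).
\]
For $t\in[-1,\tau]$ the first factor is positive and $f(t)\in[0,\theta]$, so (a) holds for $\tau,A^*,C^*$.

Given positive integers $p,q$ with $p/q>\tau$, put $\tilde p=p+u_2q$ and $\tilde q=q+u_1\tilde p$. Then $\tilde p/\tilde q=f(p/q)>\theta$, so some $v\in\Z^r$ has $A(v)=m\tilde p$ and $C(v)=m\tilde q$. This means that $C^*(v)=mq$ and $A^*(v)=mp$, which is (b). Hence $\tau\in E(r,m)$.

\emph{Property} (F). By (b), for each $i\ge1$ we can choose $v_i\in\Z^r$ with
\[
A(v_i)=m\lceil i\theta\rceil,\qquad C(v_i)=mi.
\]
Let $V_n\subset\R^r$ be the real span of $v_1,\dots,v_n$, and put
\[
t_n:=\sup\{t\in\R\mid A-tC\text{ is positive semidefinite on }V_n\}.
\]
By (a), $t_n\ge\theta$. Evaluating at $v_n$ gives $t_n\le\lceil n\theta\rceil/n$. So $t_n\in[0,1]$ and $|\theta-t_n|<1/n$. The chain $0\ne V_1\subset V_2\subset\dots\subset\R^r$ has at most $r$ distinct members, so $(t_n)$ takes at most $r$ values.

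It remains to place $t_n$ in a finite set that is independent of $\theta$. The number $t_n$ is determined by the two integral forms
\[
A_n(x):=A(x_1v_1+\dots+x_nv_n),\qquad C_n(x):=C(x_1v_1+\dots+x_nv_n).
\]
By (a) with $t=0$ and $t=-1$, both $A_n$ and $A_n+C_n$ are positive semidefinite. Their diagonal coefficients are at most $2mn$, so by the Cauchy--Schwarz inequality all their coefficients are at most $4mn$ in absolute value. For given $m$ and $n$, this leaves finitely many pairs $(A_n,C_n)$, and hence a finite set $T_n$ of possible values of $t_n$.
\end{proof}

\section{Ranks of universal lattices}\label{sec:ranks}

We can now prove the main result.

\begin{proof}[Proof of Theorem $\ref{main}$]
Let $(\Lambda,Q)$ be an $m\co_H$-universal lattice of rank $R$ over $H=\Q(\sqrt D)$, and let $\theta=\theta_D$. As an abelian group, $\Lambda\cong\Z^{2R}$. Since $\co_H=\Z\oplus\Z\theta$, we can write
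\[
Q(v)=A(v)-\theta C(v)
\]
with integral quadratic forms $A,C$ in $2R$ variables.

By total positivity, $A-\theta C$ and $A-\theta'C$ are nonnegative on $\Z^{2R}$, and so on $\R^{2R}$ by homogeneity and continuity. As $\theta'<-1$ by \eqref{conj}, each $A-tC$ with $t\in[-1,\theta]$ is a convex combination of these two forms. This gives (a). If $p,q$ are positive integers with $p/q>\theta$, then $p-q\theta$ is totally positive, so $Q(v)=m(p-q\theta)$ for some $v\in\Lambda$. This gives (b).

Thus $\theta_D\in E(2R,m)$, and the result follows from Theorems \ref{pairs} and \ref{count} with $\sigma=1+2\varepsilon$.
\end{proof}

The proofs of Theorem \ref{main} and Corollary \ref{kyz} are now complete. The rest of the paper discusses the exponent and the dependence on the rank.

\begin{rmk}\label{sharp}
For $R\ge8$ and large $X$ we have $\mathcal D(R,m,X)\gg X^{1/2}$. Indeed, adding squares to Kim's form \cite{Ki} gives a classical universal lattice of rank $R$ whenever $D=n^2-1$ is squarefree. If $n\le N$ is even and $n^2-1$ is not squarefree, then $n\equiv\pm1\pmod{k^2}$ for some odd $k$ with $3\le k\le\sqrt{N+1}$. This excludes at most $\sum_k(N/k^2+2)\le N/4+O(\sqrt N)$ of the $\lfloor N/2\rfloor$ even values of $n$.
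\end{rmk}

\begin{rmk}\label{gap}
Let $F_B$ be the set of irrational numbers $[0;u_1,u_2,\dots]$ with $u_j\le B$ for all odd $j$. According to \cite[Theorem 2.5]{KYZ}, for all $n,L$ the set $F_B$ lies in a union of $O_B(n^2L)$ intervals of total length at most $\lambda^n+O(n/L)$, where $\lambda=\lambda(B)<1$. In the proof, the sizes of the index ranges of nested unions are added, whereas they should be multiplied.

The statement itself fails for large $B$. Taking $n=\lceil\log L/\log(1/\lambda)\rceil$ and applying H\"older's inequality, we would get intervals $I$ covering $F_B$ with
\[
\sum|I|^s\ll_B L^{1-2s}(\log L)^2\qquad(1/2<s<1).
\]
Letting $L\to\infty$, the Hausdorff dimension of $F_B$ would be at most $1/2$. But $F_B$ contains all irrational numbers in $(0,1)$ whose coefficients are at most $B$, and the dimension of that set tends to $1$ as $B\to\infty$ by Jarn\'ik's theorem \cite{Ja}.
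\end{rmk}

Combined with Lemma \ref{fields}, the strategy of \cite{KYZ} still gives a lower bound for the rank that grows with $D$. Here we use a result of Kala and Tinkov\'a \cite[Section 7]{KT} (see also \cite[Theorem 4.1]{KYZ} with $m=1,2$). If $u$ is an odd-indexed coefficient of $\theta_D$, then a classical universal lattice over $\Q(\sqrt D)$ has rank at least $u/2$; if moreover $u\ge240$, then every universal lattice has rank at least $\sqrt u/2$.

\begin{prop}\label{log}
There is an absolute constant $\kappa>0$ such that, uniformly in the integers $B,X\ge1$,
\[
\#\{D\le X\mid\theta_D\in F_B\}\ll BX^{1-\kappa/B}.
\]
Consequently, for all squarefree $D$ outside a set of density zero, every classical universal lattice over $\Q(\sqrt D)$ has rank $\gg\log D/\log\log D$, and every universal lattice has rank $\gg(\log D/\log\log D)^{1/2}$.
\end{prop}

\begin{proof}
The irrational numbers with prefix $w$ are those in an interval of length $\ell(w)$, where $\frac12q(w)^{-2}\le\ell(w)\le q(w)^{-2}$ \cite[Chapter III]{Kh}. For fixed $w$, the ratios $\rho_{ij}=\ell(w,i,j)/\ell(w)$ with $i,j\ge1$ have sum $1$. Since $ij\le q(w,i,j)/q(w)\le4ij$, they satisfy
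\[
\tfrac1{32}(ij)^{-2}\le\rho_{ij}\le2(ij)^{-2}.
\]
In particular, those with $i>B$ have sum at least $1/(64B)$. For $3/4\le s\le1$, the mean value theorem gives
\[
\sum_{i,j}(\rho_{ij}^s-\rho_{ij})\le(1-s)\sum_{i,j}\rho_{ij}^{3/4}\log(1/\rho_{ij})\ll1-s.
\]
So for $s=1-\kappa/B$ with a small absolute $\kappa\le1/4$, we have $\sum_{i\le B}\sum_j\rho_{ij}^s\le1-1/(128B)$.

Iterating and summing the geometric series, we find that $\sum\ell(w)^s\le128B$, where $w$ runs over the prefixes of even length of elements of $F_B$. With $\sigma=2s$, these prefixes have weight at most $256B$. By \eqref{super}, those of odd length have weight at most $256\zeta(3/2)B$. Lemma \ref{fields} now gives the first claim.

For $B=\lfloor\kappa\log X/(2\log\log X)\rfloor$ the bound is $o(X)$. For every other $D\le X$, the number $\theta_D$ has an odd-indexed coefficient greater than $B$, and the result of Kala and Tinkov\'a gives the second claim.
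\end{proof}

\end{document}
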